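\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThAA}{Theorem A$'$}
\newtheorem*{CorB}{Corollary B}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\CCC}{{\sf C}}
\newcommand{\da}{{\downarrow}}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathbf T}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Irreducible restrictions of basic spin modules]{Irreducible restrictions of basic spin modules of symmetric and alternating groups in characteristic two}
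\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev, Morotti and Tiep classified the irreducible restrictions of representations of symmetric and alternating groups, leaving open one case: the restrictions of basic spin modules in characteristic $2$ to general imprimitive or intransitive subgroups. We settle this case in all degrees, with no hypothesis on the subgroup. For example, when $n$ is odd, the subgroups of $\SSS_n$ that are irreducible on the basic spin module are exactly the iterated wreath products of symmetric groups and Frobenius groups of order $20$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p$. This paper finishes the solution of the following problem, which arises in the Aschbacher--Scott program.

\medskip\noindent
{\bf Problem 1.} {\em For each irreducible module of dimension at least $2$ over $\F\SSS_n$ or $\F\AAA_n$, determine the subgroups over which it remains irreducible.}
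\medskip

The answer is due to Saxl \cite{S} for $p=0$, and to Brundan, Kleshchev and Sheth \cite{BK,KS} for $p>3$. Kleshchev, Morotti and Tiep \cite[Theorems A, A$'$]{KMT} extended it to $p=2,3$, excluding the basic spin modules in characteristic $2$. For these modules, \cite[Theorems C, C$'$]{KMT}, which build on \cite{KMT1,KMT2}, decide irreducibility when the subgroup is primitive, almost quasisimple, or the full stabilizer of a subset or block system. For other subgroups they give only a necessary condition. We remove the exclusion.

Basic spin modules are also the exceptional case for the double covers in characteristic different from $2$; see \cite{KW,KT} and the recent paper \cite[Theorem B]{KMT3}. That problem is not considered here.

From now on $p=2$. Let $D_n$ be the basic spin module of $\SSS_n$, denoted $D^{\beta_n}$ in \cite{KMT}. It has dimension $2^{\lfloor(n-1)/2\rfloor}$. If $n\equiv2\pmod4$, it is irreducible over $\AAA_n$. For all other $n\geq3$ we have
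$$D_n\da_{\AAA_n}=E_n^+\oplus E_n^-$$
with $E_n^\pm$ irreducible and non-isomorphic \cite{B}.

Let $F_{20}=AGL_1(5)$, acting on five points. A {\em tower} is an iterated wreath product
$$T=H_1\wr H_2\wr\dots\wr H_h\qquad(h\geq0)$$
in its imprimitive action, where each $H_j$ is either $F_{20}$ or a symmetric group of odd degree at least $3$. For $h=0$ we mean the trivial group on one point. Table I lists the primitive groups $P$ of even degree $b$ that are irreducible on $D_b$, together with their irreducible subgroups $P_0$ of index $2$.

{\small
\[\begin{array}{|c|c|c|}
\hline
b&P&P_0\\ \hline\hline
b\equiv0\pmod4&\SSS_b&\text{none}\\ \hline
b\equiv2\pmod4&\SSS_b&\AAA_b\\ \hline
6\leq b\equiv2\pmod4&\AAA_b&\text{none}\\ \hline
6&PGL_2(5)&PSL_2(5)\\ \hline
6&PSL_2(5)&\text{none}\\ \hline
10&P\Gamma L_2(9)&\SSS_6,\ M_{10}\\ \hline
10&\SSS_6,\ M_{10}&\text{none}\\ \hline
\end{array}\]
\centerline{\sc Table I: Primitive groups of even degree}}
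\medskip

In the theorems, subgroups are given up to conjugacy in $\SSS_n$, and $T,T_1,T_2$ denote arbitrary towers. Direct products act on disjoint unions.

\begin{ThA}
Let $G\leq\SSS_n$. Then $D_n\da_G$ is irreducible if and only if $G$ is one of the following:
\begin{enumerate}[\rm(i)]
\item $T$;
\item $T_1\times T_2$;
\item $T\wr P$, with $P$ as in Table I;
\item $\{(t_1,\dots,t_b;g)\in T\wr P\mid\chi(t_1\cdots t_b)=\kappa(g)\}$, where $(P,P_0)$ is as in Table I, $\kappa:P\to\{\pm1\}$ is the homomorphism with kernel $P_0$, and $\chi:T\to\{\pm1\}$ is any non-trivial homomorphism.
\end{enumerate}
\end{ThA}

Theorem A also covers $\AAA_n$ for $n\equiv2\pmod4$. The other degrees need three more pieces of notation.

First, the groups in Theorem A(i)--(iii) are called {\em full}. For a full group $W$ we define a subgroup $W^\circ$. In cases (i) and (ii) it is trivial. In case (iii) it is the top group $P$, except that $W^\circ:=P\cap PGL_2(9)$ in the last two lines of Table I.

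Second, $Y$ denotes either of the groups $A\Gamma L_1(9)$ and $AGL_2(3)$ of degree $9$.

Third, we embed $GL_2(3)$ in $\CCC_2\wr\SSS_4$ through its action on the four pairs $\pm v$ of non-zero vectors of $\F_3^2$.

\begin{ThAA}
Let $5\leq n\not\equiv2\pmod4$ and $G\leq\AAA_n$. Then $E_n^\pm\da_G$ is irreducible if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $G=W\cap\AAA_n$, where $W$ is one of
$$T,\qquad T_1\times T_2,\qquad T\wr\SSS_b\ \ (4\mid b),\qquad T\wr Y,\qquad(T_1\wr Y)\times T_2.$$
\item $T\neq1$, and $G$ is the preimage of $GL_2(3)$ under the map $T\wr\SSS_4\to\CCC_2\wr\SSS_4$ induced by the sign character of $T$.
\item $O^2(W)\leq G\leq W$ and $W=GW^\circ$, where
$$(W,W^\circ)=(W_1\times W_2,\ W_1^\circ\times W_2^\circ)\quad\text{or}\quad(W_1\wr\SSS_2,\ W_1^\circ\wr\SSS_2),$$
the groups $W_i$ are full, and the degree of $W_1$ is congruent to $2$ modulo $4$.
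\item $G$ is as in Table II.
\end{enumerate}
\end{ThAA}

{\small
\[\begin{array}{|c|c|c|c|}
\hline
\text{Case}&n&G&\text{Action}\\ \hline\hline
\text{(E1)}&9&SL_2(8),\ P\Gamma L_2(8)&\text{primitive}\\ \hline
\text{(E2)}&11&M_{11}&\text{primitive}\\ \hline
\text{(E3)}&12&M_{11},\ M_{12}&\text{primitive}\\ \hline
\text{(E4)}&12&M_{11}&\text{orbits of lengths $11$ and $1$}\\ \hline
\text{(E5)}&12&\SSS_6,\ M_{10},\ \Aut(\AAA_6)&\text{two inequivalent $\AAA_6$-orbits of length $6$}\\ \hline
\text{(E6)}&12&AGL_2(3)&\text{on the affine lines of $\F_3^2$}\\ \hline
\text{(E7)}&12&AGL_2(3)&\text{on $\F_3^2$, and on three points through $\SSS_3$}\\ \hline
\end{array}\]
\centerline{\sc Table II: Exceptional subgroups of $\AAA_n$}}
\medskip

In case (E1) the restriction is irreducible for just one of the two modules, the one with Brauer character value $-1$ on the elements of order $9$ of $SL_2(8)$. In every other case of Theorem A$'$ it is irreducible for both. Cases (E1)--(E5) are taken from \cite{KMT}.

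\begin{Remark}
The groups in Theorem A$'$(iii) have index at most $8$ in $W$, because $[W_i^\circ:O^2(W_i^\circ)]\leq2$. They correspond to the even supplements of a given subgroup of order at most $8$ in the $2$-group $W/O^2(W)$.
\end{Remark}

\begin{CorB}
Some solvable subgroup of $\SSS_n$ is irreducible on $D_n$ if and only if $n$ is a sum of at most two numbers of the form $3^i5^j$.
\end{CorB}

The classification of finite simple groups enters through two quoted results: the primitive case from \cite{KMT}, and Guralnick's theorem on subgroups of prime power index \cite{G}. No new computer calculations are used.

Here is an outline of the proof. Section \ref{SPrel} collects known facts, in particular the tensor factorization of $D_n$ over a wreath product from \cite{KMT1}. Iterating it shows that full groups are irreducible, so the main work is the converse. Over a product of towers, the factorization yields a direct sum decomposition indexed by a Cartesian product $X$ of sets of size $2$ or $4$. An irreducible subgroup has to be transitive on $X$. In Section \ref{SWr} we show that this transitivity rules out diagonal subgroups and proper invariant codes at every level of the towers, with the ternary tetracode as the only exception. It follows, apart from two groups of degree $12$, that the subgroup contains the derived subgroups of the towers. Clifford theory then reduces the problem to the top group, which is determined in Section \ref{SMain}.

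\section{Preliminary results}\label{SPrel}

\subsection{Generalities}
We write $G'$ for the derived subgroup of $G$, $O^2(G)$ for the subgroup generated by the elements of odd order, and $G_I$ for the setwise stabilizer of a set $I$. We put $\SSS_{k,m}=\SSS_k\times\SSS_m$ and $\AAA_{k,m}=\SSS_{k,m}\cap\AAA_{k+m}$. We often use that an irreducible $\F G$-module has dimension at most $|G|^{1/2}$.

\begin{Lemma}\label{LIndex}
\begin{enumerate}[\rm(i)]
\item If $m\geq5$ and $\AAA_m$ has a proper subgroup whose index is a power of $2$, then that index equals $m$.
\item Suppose that every composition factor of $G$ has odd order or is $\AAA_m$ with $m$ not a power of $2$. Then $G$ has no proper subgroup of $2$-power index.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is a special case of \cite[Theorem 1]{G}. Part (ii) follows by induction, using $[G:H]=[G:HN]\,[N:H\cap N]$ for $N\unlhd G$.
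\end{proof}

We view $\CCC_2\wr\SSS_4$ as the group of signed $4\times4$ permutation matrices. A {\em tetracode} is a $2$-dimensional subspace of $\F_3^4$ whose non-zero vectors all have weight $3$. It is self-dual and unique up to monomial equivalence, and its stabilizer in $\CCC_2\wr\SSS_4$ is the subgroup $GL_2(3)$ defined above.

\begin{Lemma}\label{LGL}
Up to conjugacy, $GL_2(3)$ is the unique subgroup of order $48$ in $\CCC_2\wr\SSS_4$ that maps onto $\SSS_4$, consists of matrices of determinant $1$, and is transitive on $\{\pm1\}^4$.
\end{Lemma}
\begin{proof}
The signed permutation induced by $\operatorname{diag}(1,-1)$ has determinant $1$, and $SL_2(3)$ has no subgroup of index $2$. Hence all of $GL_2(3)$ has determinant $1$. Every involution of $GL_2(3)$ negates a non-zero vector of $\F_3^2$, so it has no fixed point on $\{\pm1\}^4$. A Sylow $2$-subgroup is therefore regular on this set.

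Now let $\Lambda$ be any such subgroup. Its diagonal subgroup is $\{\pm1\}$. The preimage $Q\leq\Lambda$ of $O_2(\SSS_4)$ has order $8$, admits an automorphism of order $3$, and is semiregular on $\{\pm1\}^4$. If $Q$ were elementary abelian, it would contain a four-group regular on the coordinates, and such a group fixes a sign vector. So $Q$ is quaternion. Its monomial representation is induced from its center, which determines $Q$ up to conjugacy in $\CCC_2\wr\SSS_4$.

Let $Z\leq\Lambda$ have order $3$. Then $\Lambda=QN_\Lambda(Z)$ and $|N_\Lambda(Z)|=12$. The normalizer of $Z$ in $\CCC_2\wr\SSS_4$ has order $24$, and $N_\Lambda(Z)$ is its subgroup of determinant $1$. Thus $\Lambda$ is determined by $Q$ and a Sylow $3$-subgroup of the normalizer of $Q$. Sylow's theorem completes the proof.
\end{proof}

\subsection{Basic spin modules}
The module $D_n$ is self-dual, and its composition factors over a Young subgroup are outer tensor products of basic spin modules; see \cite{W,B}. In particular, its Brauer character takes the value $(-1/2)^j\dim D_n$ on a product of $j$ disjoint $3$-cycles. The statements about $D_n$ below are quoted for $n\geq5$ and are immediate for $n\leq4$.

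\begin{Theorem}[{\cite[Theorem C]{KMT1}, \cite[Theorem D and \S6]{KMT2}}]\label{TMax}
Let $k,m\geq1$ and $a,b\geq2$.
\begin{enumerate}[\rm(i)]
\item $D_{k+m}\da_{\SSS_{k,m}}$ is irreducible if and only if $k$ and $m$ are odd, and then it is $D_k\boxtimes D_m$.
\item $D_{ab}\da_{\SSS_a\wr\SSS_b}$ is irreducible if and only if $a$ is odd, and then it is $D_a^{\otimes b}\otimes D_b$.
\item Let $5\leq n\not\equiv2\pmod4$. For $n=k+m$, the module $E_n^\pm$ is irreducible over $\AAA_{k,m}$ if and only if $k,m$ are both odd or one of them is $2$ modulo $4$. For $n=ab$, it is irreducible over $(\SSS_a\wr\SSS_b)\cap\AAA_n$ if and only if $a$ is odd, or $a\equiv2\pmod4$ and $b=2$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{LEven}
Let $5\leq n=k+m\not\equiv2\pmod4$ with $k\equiv2\pmod4$. Then $E_n^\pm\cong D_k\boxtimes D_m$ over $\AAA_{k,m}$. If $k=m$, then $E_n^\pm\cong D_k^{\otimes2}$ over $(\SSS_k\wr\SSS_2)\cap\AAA_n$.
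\end{Lemma}
\begin{proof}
By Theorem \ref{TMax}(iii), $E_n^\pm\da_{\AAA_{k,m}}$ is irreducible. It is therefore a composition factor of the restriction of $D_k\boxtimes D_m$, and the dimensions agree. The second claim holds because in characteristic $2$ an irreducible module has at most one extension from a subgroup of index $2$.
\end{proof}

\begin{Theorem}[{\cite[Theorems C(iii), C$'$(iii) and \S3.2]{KMT}}]\label{TPrim}
Let $G$ be primitive of degree $n>1$.
\begin{enumerate}[\rm(i)]
\item $D_n\da_G$ is irreducible if and only if $G$ is $\SSS_n$, $F_{20}$, or a group $P$ from Table I.
\item Let $5\leq n\not\equiv2\pmod4$ and $G\leq\AAA_n$. Then $E_n^\pm\da_G$ is irreducible if and only if $G$ is $\AAA_n$, $F_{20}\cap\AAA_5$, $Y\cap\AAA_9$, or as in {\rm(E1)--(E3)}.
\end{enumerate}
\end{Theorem}

The group $PSL_2(5)<\SSS_6$ is found in \cite[\S3.2]{KMT}, although it is missing from Table III there. An outer automorphism of $\SSS_6$ turns this example into the action of the natural $\AAA_5$ on $D^{(5,1)}$.

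We also use the following facts from \cite{Atlas,MA}. The normalizers in $\SSS_n$ of the groups (E1)--(E3) lie in $\AAA_n$. The normalizer in $\SSS_{12}$ of the group $\AAA_6$ in (E5) is $\Aut(\AAA_6)<M_{12}<\AAA_{12}$. Finally, $D_{10}\da_{PSL_2(9)}$ is a sum of two non-isomorphic irreducible modules, whose inertia group in $P\Gamma L_2(9)$ is $PGL_2(9)$.

\begin{Lemma}\label{LAGL}
The groups {\rm(E6)} and {\rm(E7)} lie in $\AAA_{12}$ and are irreducible on $E_{12}^\pm$.
\end{Lemma}
\begin{proof}
In both actions $\operatorname{diag}(1,-1)$ is a product of four transpositions, so the group is even. Non-trivial translations and transvections are products of three $3$-cycles, so the Brauer character of $E_{12}^\pm$ is $-2$ on them. As $16+8(-2)=0$, the translation subgroup has no non-zero fixed vector.

A non-trivial character of the translation subgroup has inertia group $\CCC_3^2\rtimes\SSS_3$. So there are exactly two irreducible modules on which translations act non-trivially, of dimensions $8$ and $16$. The first is the non-trivial summand of the permutation module on $\F_3^2$, and has character value $2$ on a transvection. Hence $E_{12}^\pm$ restricts to the second.
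\end{proof}

\section{Subgroups of iterated wreath products}\label{SWr}

\subsection{Odd systems}
Let $G\leq\Sym(\Omega)$ with $|\Omega|=n$. An {\em odd system} for $G$ is a $G$-invariant partition $\Omega=\Delta_1\sqcup\dots\sqcup\Delta_s$ into sets of odd size, each contained in one $G$-orbit. The parts with more than one point are the {\em roots}.

Subdivide the roots, compatibly with $G$, into maximal proper blocks for their stabilizers. Repeat with the new parts until only singletons remain. Let $\VV$ be the set of all non-singleton sets that occur, roots included. For $v\in\VV$, let $v^+$ be the set of parts into which $v$ is divided, and let $H_v$ be the group induced by $G_v$ on $v^+$. It is primitive of odd degree.

Let $T_i$ be the iterated wreath product of the groups $H_v$ along a chain from a point up to $\Delta_i$. By the embedding theorem for imprimitive groups, we may label the points so that
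$$G\leq W:=\TT\rtimes K,\qquad\TT:=T_1\times\dots\times T_s.$$
Here $K$ is the group $\bar G$ induced by $G$ on the parts. When explicitly stated, we take for $K$ a larger group with the same orbits. Write $g\mapsto\bar g$ for the projection $W\to K$, and put $B:=G\cap\TT$.

Let $D_v$ be the basic spin module of $\Sym(v^+)$. By Theorem \ref{TMax}(ii), we have the $\F W$-module
$$M:=\bigotimes_{i=1}^sD_{|\Delta_i|}\cong\bigotimes_{v\in\VV}D_v,$$
on which $W$ permutes the tensor factors. Each $D_v$ splits as $D_v^+\oplus D_v^-$ over the alternating group on $v^+$. Multiplying the signs gives a decomposition $M=M^+\oplus M^-$. The two summands have equal dimension if $\VV\neq\varnothing$.

\begin{Lemma}\label{LM}
\begin{enumerate}[\rm(i)]
\item Let $O$ be the $G$-orbit of $v\in\VV$. If $D_v\da_{H_v}$ is reducible, then $M$ has a non-zero $G$-submodule of dimension at most $2^{-|O|}\dim M$.
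\item An element $g\in W$ preserves $M^+$ and $M^-$ if $\sgn g=\sgn\bar g$, and interchanges them otherwise.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By self-duality, $D_v$ has a non-zero $H_v$-submodule of at most half its dimension. Tensor induce it from $G_v$ to $G$, and tensor with the factors outside $O$.

(ii) All the sets involved have odd size. Hence $\sgn g$ is the product of $\sgn\bar g$ and the signs of the components of $g$ in the groups $H_v$. An odd component interchanges $D_v^+$ and $D_v^-$.
\end{proof}

Call the system {\em tame} if every $D_v\da_{H_v}$ is irreducible. By Theorem \ref{TPrim}(i), each $H_v$ is then a symmetric group or $F_{20}$, so the $T_i$ are towers. We assume this for the rest of the section.

Put $R_v:=H_v'$. This is a simple group, isomorphic to $\CCC_3$, $\CCC_5$, or $\AAA_a$ with $a\geq5$ odd. The restriction $D_v\da_{R_v}$ is a direct sum of pairwise non-isomorphic irreducible modules. They form a set $X_v$ of size $2$ or $4$, on which $H_v/R_v$ acts regularly. If $R_v$ is cyclic, $X_v$ consists of all its non-trivial linear characters. In every case $X_v$, as a set of isomorphism classes, is stable under $\Aut(R_v)$. We obtain
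$$M=\bigoplus_{x\in X}M_x,\qquad X:=\prod_{v\in\VV}X_v,\qquad M_x:=\bigotimes_{v\in\VV}x_v.$$

The group $W$ permutes these summands, and $\TT$ is transitive on $X$. Fix $x^0\in X$ that is constant on each orbit in $\VV$, with respect to the wreath product coordinates. Its stabilizer is $J\rtimes K$, where $J\leq\TT$ is obtained by replacing each $H_v$ by $R_v$. Thus $|J|=\prod_v|R_v|$, and $[\TT:J]=|X|$ is a power of $2$. Since $R_v$ is transitive on $v^+$, the normal closure of $J$ in $W$ is
$$N:=T_1'\times\dots\times T_s'=O^2(\TT).$$

These objects depend only on $W$. In the next lemma $G$ can be any subgroup of $W$.

\begin{Lemma}\label{LCliff}
Let $V$ be an $\F K$-module, and let $L=\bigoplus_{x\in X}M_x\otimes V_x$ be a $G$-submodule of $M\otimes V$, where the $V_x$ are non-zero subspaces of $V$.
\begin{enumerate}[\rm(i)]
\item If $L$ is irreducible, then $G$ is transitive on $X$.
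\item Suppose $N\leq G$. Then $L$ is irreducible if and only if $W=GK$ and $V_{x^0}$ is irreducible over $G\cap K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is clear. For (ii), note that $M$ is irreducible over $\TT$, by the standard construction of irreducible modules for wreath products. It is induced from the $J$-module $M_{x^0}$, and hence from the $N$-module $M^0:=\F N\cdot M_{x^0}$. So the modules $tM^0$, for $t\in\TT/N$, are irreducible over $N$ and pairwise non-isomorphic. The stabilizer of $M^0$ in $W$ is $NK$.

The homogeneous components of $L\da_N$ are therefore the spaces $tM^0\otimes V_{tx^0}$. The group $G$ permutes them transitively exactly when $W=GK$. The stabilizer of $M^0\otimes V_{x^0}$ in $G$ is $N(G\cap K)$, and its submodules there are the spaces $M^0\otimes U$ with $U\subseteq V_{x^0}$ stable under $G\cap K$. Now apply Clifford's theorem.
\end{proof}

\subsection{Subgroups transitive on $X$}
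In this subsection we assume that $G$ is transitive on $X$. Let $F_v$ be the space of complex functions on $X_v$ with sum zero. For $I\subseteq\VV$, view $F_I:=\bigotimes_{v\in I}F_v$ as a space of functions on $X$. We use the standard decomposition $\mathbb C^X=\bigoplus_IF_I$, familiar from the theory of Hamming schemes.

\begin{Lemma}\label{LInv}
If $I\neq\varnothing$, then $G_I$ fixes no non-zero element of $F_I$. In particular, for $u\neq v$ there is no isomorphism $R_u\to R_v$ whose graph is stable under $G_{\{u,v\}}$.
\end{Lemma}
\begin{proof}
Suppose that $G_I$ fixes $0\neq f\in F_I$. The terms of $\sum_{g\in G/G_I}gf$ lie in distinct summands $F_{gI}$. So this sum is a non-constant $G$-invariant function on $X$, which is impossible.

An isomorphism as in the statement would induce a bijection $X_u\to X_v$ with $G_{\{u,v\}}$-stable graph. The indicator function of this graph, minus $1/|X_u|$, would be a non-zero invariant in $F_{\{u,v\}}$.
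\end{proof}

For a $G$-orbit $O$ on $\VV$, put $O^+:=\bigcup_{v\in O}v^+$, and let $G(O)$ be the group induced by $G$ on $O^+$. It normalizes $R_O:=\prod_{v\in O}R_v\leq\Sym(O^+)$.

\begin{Lemma}\label{LCode}
\begin{enumerate}[\rm(i)]
\item Let $1<C<R_O$ be a $G$-stable subgroup. Then $|R_v|=3$ for $v\in O$, and $C$ is a direct sum of tetracodes whose supports form a $G$-invariant partition of $O$.
\item $G(O)\cap R_O\neq1$. If $4\nmid|O|$, then $R_O$ is the unique minimal normal subgroup of $G(O)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The projection of $C$ to $R_v$ is non-trivial and normalized by $H_v$, so it is all of $R_v$. Suppose $R_v$ is non-abelian. By Scott's lemma on subdirect products of simple groups \cite{Sc}, the projection of $C$ to some $R_u\times R_v$ is the graph of an isomorphism. This contradicts Lemma \ref{LInv}.

So $C$ is a linear code over $\F_r$ with $r\in\{3,5\}$. Identify $X_v$ with the set of non-zero linear forms on $R_v$. Let $z\in C$ have minimal non-zero weight $d$, and let $I$ be its support. Since $G$ is transitive on $O$ and $C\neq R_O$, we have $d\geq2$. By minimality, $G_I$ preserves $\F_rz$. It therefore fixes the function
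$$x\longmapsto\sum_{(\psi_v)}\ \prod_{v\in I}\psi_v(x_v(z_v)),$$
where the sum is over all families of non-trivial complex characters $\psi_v$ of $\F_r^\times$ with $\prod_{v\in I}\psi_v=1$. This function lies in $F_I$, and it is non-zero as soon as one such family exists. For even $d$ we can take all $\psi_v$ quadratic. For odd $d$ and $r=5$ we can take two equal characters of order $4$ and the rest quadratic. Hence Lemma \ref{LInv} forces $r=3$ and $d$ odd.

Delete one element of $I$ to get $I'$. The function $f(x)=\prod_{v\in I'}x_v(z_v)\in\{\pm1\}$ spans $F_{I'}$. By Lemma \ref{LInv}, some $g\in G_{I'}$ satisfies $gf=-f$. Then $z':=gz$ has weight $d$ and is non-zero throughout $I'$, and the number $q$ of $v\in I'$ with $z'_v=-z_v$ is odd. So is $d-1-q$. Consequently $z-z'$ and $z+z'$ are non-zero, of weights at most $q+2$ and $d+1-q$. Both weights are at least $d$. This gives $d=3$ and $q=1$, and shows that $z,z'$ span a tetracode.

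The group $G$ acts by signed permutation matrices, so the same argument applies to $C^\perp$. Thus each $v\in O$ lies in the support of a tetracode $\tau\subseteq C$ and of a tetracode $\tau'\subseteq C^\perp$. Take $w\in\tau'$ with $w_v\neq0$. Its restriction to the support of $\tau$ is a non-zero word of $\tau$, since $\tau$ is self-dual. This restriction has weight $3$, so it is all of $w$. Such words $w$ span $\tau'$, whence $\tau=\tau'$.

In particular $\tau$ is determined by $v$. So the supports of the tetracodes in $C$ partition $O$. Their direct sum has dimension $|O|/2$ and lies in $C\cap C^\perp$, so it equals $C$.

(ii) The group $G(O)$ is transitive on $\prod_{v\in O}X_v$, so $2^{|O|}$ divides its order. As $2^{|O|}$ does not divide $|O|!$, the kernel of $G(O)$ on $O$ is non-trivial. This kernel projects onto a non-trivial normal subgroup of some $H_v$, so it is not a $2$-group. It lies in $\prod_{v\in O}H_v$, and therefore meets $R_O$ non-trivially.

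If $4\nmid|O|$, then (i) shows that $R_O$ is a minimal normal subgroup of $G(O)$. It is the only one because it contains its centralizer in $G(O)$.
\end{proof}

The following is the key result.

\begin{Proposition}\label{PKey}
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $G$ is transitive on $\Omega$, and no proper block has size divisible by $4$;
\item no $G$-orbit on $\Omega$ has size divisible by $4$, and $B$ acts non-trivially on $v^+$ for every root $v$.
\end{enumerate}
Then either $N\leq G$, or {\rm(a)} holds and $G$ permutes a system of twelve blocks of odd size as a subgroup of the group {\rm(E6)}.
\end{Proposition}
\begin{proof}
We first show that $|J|$ divides $|B|$, apart from the stated exception.

Assume (a). The $G$-orbits on $\VV$ are the successive levels of the subdivision, so $|B|$ is the product of the orders of the kernels of the groups $G(O)$ on $O$. The divisibility follows if $R_O\leq G(O)$ for all $O$.

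Otherwise some $G(O)\cap R_O$ is a sum of tetracodes, by Lemma \ref{LCode}. The union of the four sets in one support is a block of size divisible by $4$, so $|O|=4$. Thus
$$G(O)\leq\SSS_3\wr\SSS_4=\F_3^4\rtimes(\CCC_2\wr\SSS_4),$$
and $G(O)\cap\F_3^4$ is a tetracode $\tau$. The image of $G(O)$ in $\CCC_2\wr\SSS_4$ lies in $GL_2(3)$ and has order divisible by $16$, so it contains $-1$. After conjugating by an element of $\F_3^4$, we may assume $-1\in G(O)$. The Frattini argument gives $G(O)=\tau\,C_{G(O)}(-1)\leq\tau\rtimes GL_2(3)$. The last group is (E6), with $O$ corresponding to the four parallel classes.

Assume (b). Then $4\nmid|O|$ for every $O$, and $B$ induces a non-trivial normal subgroup of $G(O)$. By Lemma \ref{LCode}(ii), $R_O$ is a $G$-chief factor of $B$. Suppose $R_O$ and $R_{O'}$ were $G$-isomorphic for distinct orbits $O,O'$. Then for some $u\in O$ and $v\in O'$ the composite
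$$R_u\to R_O\to R_{O'}\to R_v$$
would be an isomorphism commuting with $G_{\{u,v\}}=G_u\cap G_v$. This contradicts Lemma \ref{LInv}. By the Jordan--H\"older theorem, $|J|=\prod_O|R_O|$ divides $|B|$.

In both cases it follows that $[\TT:B]$ is a power of $2$. So is $[B:B\cap J]$, because it is the length of an orbit on $X$ of a normal subgroup of a transitive group. Hence $[J:B\cap J]$ is a power of $2$, and $J\leq G$ by Lemma \ref{LIndex}(ii). Transitivity on $X$ means that $W=G(JK)$, and $JK$ normalizes $J$. So every $W$-conjugate of $J$ is a $G$-conjugate, and $N\leq G$.
\end{proof}

\subsection{The top group}
Suppose now that $N\leq G$ and $W=GK$. Comparing orders, we find that
\begin{equation}\label{EIndex}
[\bar G:G\cap K]=[\TT:B]\quad\text{is a power of }2.
\end{equation}

\begin{Lemma}\label{LTop}
Suppose in addition that $W=T\wr\SSS_b$ with $4\mid b$, that $\bar G=K=\SSS_b$, and that $\AAA_b\not\leq G\cap K$. Then $b=4$ and $|G\cap K|=3$. If also $G\leq\AAA_n$, then $G$ is as in Theorem A$'$(ii).
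\end{Lemma}
\begin{proof}
The subgroup $B$ is normal in $\TT G=W$, and $U:=\TT/B$ is a quotient of the $K$-module $(T/T')^b$. If $\AAA_b$ acted trivially on $U$, we would have $\AAA_bB/B=O^2(W/B)=O^2(G/B)$, and so $\AAA_b\leq G$. Hence it acts non-trivially.

Since $\AAA_b=O^2(\AAA_b)$, the module $U$ has a non-trivial composition factor. This must be the heart of the permutation module $\F_2^b$, which has order $2^{b-2}$. For $b\geq8$, Lemma \ref{LIndex}(i) and \eqref{EIndex} give $|U|\leq2b<2^{b-2}$. So $b=4$ and $|U|\in\{4,8\}$.

Let $c\in K$ be a $3$-cycle, and let $U_1\leq U$ be the image of the factor $T$ fixed by $c$. The conjugates of $U_1$ generate $U$, so $1\neq U_1\leq C_U(c)$. As $c$ has no non-zero fixed vector on the heart, we get $|U|=8$ and $|U_1|=2$. In particular $|G\cap K|=3$.

If $G\leq\AAA_n$, the kernel of $T\to U_1$ consists of even permutations, so it is the kernel of the sign. Thus $G$ is the preimage of a subgroup of index $8$ in $\CCC_2\wr\SSS_4$. This subgroup has determinant $1$ since $G$ is even, and is transitive on $\{\pm1\}^4$ since $W=GK$. Apply Lemma \ref{LGL}.
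\end{proof}

\section{Proofs of Main Theorems}\label{SMain}

\subsection{Proof of Theorem A}
Each listed group lies between $N$ and $W=\TT\rtimes K$, where $K$ is trivial of degree $s\leq2$, or $K=P$ has degree $s=b$. By Theorem \ref{TMax}, $D_n\da_W\cong M\otimes D_s$. In every case $W=GK$, and $G\cap K$ is $K$ or $P_0$. So $D_n\da_G$ is irreducible by Lemma \ref{LCliff}(ii).

Conversely, let $D_n\da_G$ be irreducible. Theorem \ref{TMax} allows us to choose an odd system as follows.
\begin{itemize}
\item If $G$ is intransitive, it has exactly two orbits, both of odd size. Take these.
\item If $G$ is transitive and $n$ is odd, take $\{\Omega\}$.
\item If $G$ is transitive and $n$ is even, take a system of maximal proper blocks (singletons if $G$ is primitive).
\end{itemize}
Then $D_n\da_G\cong M\otimes D_s$. The system is tame by Lemma \ref{LM}(i), and $G$ is transitive on $X$ by Lemma \ref{LCliff}(i). In the first two cases $K=1$ and $B=G$. In the third, $K$ is a group $P$ from Table I by Theorem \ref{TPrim}.

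Proposition \ref{PKey} now applies. In its exceptional case, $D_n\da_G$ would have the tensor factor $D_{12}$, which is reducible over the even group (E6). So $N\leq G$. By Lemma \ref{LCliff}(ii), $W=GK$ and $G\cap K$ is irreducible on $D_s$. If $K=1$, we get (i) or (ii).

Let $K=P$, of degree $b$. We claim that $O^2(P)\leq G\cap P$. For $b\equiv2\pmod4$ this follows from \eqref{EIndex} and Lemma \ref{LIndex}(ii). For $4\mid b$ it follows from Lemma \ref{LTop}, since $\CCC_3$ is reducible on $D_4$. By Theorem \ref{TPrim}, or trivially if $b=2$, the group $G\cap P$ is therefore $P$ or one of the groups $P_0$. In the first case we have (iii). In the second, $G$ is the kernel of a homomorphism $W\to\{\pm1\}$. This homomorphism is non-trivial on $\TT$ because $\bar G=P$, so we have (iv).\qed

\subsection{Proof of Theorem A$'$}
Let $L=E_n^\pm$. The groups in Table II are irreducible by \cite[Theorem C$'$]{KMT} and Lemma \ref{LAGL}. The other parts of the `if' direction are proved along the way.

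We first consider two kinds of odd system:
\begin{enumerate}
\item[$(\alpha)$] $G$ is transitive, and the system consists of $b>1$ blocks of size greater than $1$;
\item[$(\beta)$] $G$ has two orbits $\Omega_1,\Omega_2$, both of odd size greater than $1$, and the system consists of $\Omega_2$ and $b>1$ blocks in $\Omega_1$.
\end{enumerate}
In both situations $\VV\neq\varnothing$, $b\not\equiv2\pmod4$, $K\leq\SSS_b$ and $D_n\da_W\cong M\otimes D_b$. For a suitable sign $\epsilon$ we have
\begin{equation}\label{EHalf}
L\da_{W\cap\AAA_n}\cong(M^+\otimes E_b^\epsilon)\oplus(M^-\otimes E_b^{-\epsilon}).
\end{equation}
To see this, we may enlarge $W$ by replacing $K$ and all the $H_v$ with symmetric groups. Then $D_n\da_W$ is irreducible, so by Clifford theory $E_n^+$ and $E_n^-$ are its only proper non-zero $(W\cap\AAA_n)$-submodules. By Lemma \ref{LM}(ii), the right side of \eqref{EHalf} is such a submodule.

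\begin{Lemma}\label{LHalf}
In situation $(\alpha)$ or $(\beta)$, suppose that $L\da_G$ is irreducible.
\begin{enumerate}[\rm(i)]
\item $K\not\leq\AAA_b$, and $K\cap\AAA_b$ is irreducible on both $E_b^+$ and $E_b^-$. Moreover $D_v\da_{H_v}$ is irreducible for all $v\in\VV$, except possibly for $v=\Omega_2$ in $(\beta)$.
\item In $(\alpha)$ the system is tame, and $N\leq G$ unless $G$ is the group {\rm(E6)}.
\item If $K$ is primitive of degree $b$, then $K$ is $\SSS_b$, $F_{20}$ or $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The subgroup $G_0:=\{g\in G\mid\bar g\in\AAA_b\}$ preserves both summands in \eqref{EHalf}, and the other elements of $G$ interchange them. So $[G:G_0]=2$, and $G_0$ is irreducible on each summand. It is then irreducible on $E_b^\pm$ and on $M^\pm$. In particular, a non-zero $G$-submodule of $M$ has at least half the dimension of $M$. By Lemma \ref{LM}(i), $D_v\da_{H_v}$ can be reducible only if $G$ fixes $v$.

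(ii) The system is tame by (i), and $G$ is transitive on $X$ by \eqref{EHalf} and Lemma \ref{LCliff}(i). Hypothesis (a) of Proposition \ref{PKey} holds by Theorem \ref{TMax}(iii). In the exceptional case of that proposition, $G$ permutes twelve blocks of odd size evenly. By (i), applied to that system, the blocks are singletons. Since $|G|\geq16^2$ and $|AGL_2(3)|=432$, the group $G$ is (E6).

(iii) This is clear for $b\leq4$, so let $b\geq5$. The group $K_1:=K\cap\AAA_b$ is transitive. If it is primitive, the claim follows from (i) and Theorem \ref{TPrim}(ii) by taking normalizers.

Suppose $K_1$ is imprimitive. Take a system of minimal non-trivial blocks for $K_1$, and its image under an element of $K\setminus K_1$. These are distinct $K_1$-invariant systems, so blocks from different systems share at most one point. As $b>4$, each system has more than two blocks. Hence the blocks have odd size, by Theorem \ref{TMax}(iii). Now apply (ii) to $K_1$. It is not (E6), since a solvable primitive group has prime power degree. So $K_1$ contains a non-identity element supported on a single block of the first system. Such an element cannot preserve the second system, a contradiction.
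\end{proof}

Assume now that $L\da_G$ is irreducible and that $G$ is not (E6).

\smallskip\noindent
{\sf Case 1:} {\em $G$ has a proper non-empty invariant subset $\Omega_1$ of even size, or $G$ is transitive and has a proper block $\Omega_1$ of even size.}

Put $\Omega_2=\Omega\setminus\Omega_1$. By Theorem \ref{TMax}(iii), $|\Omega_1|\equiv2\pmod4$, and in the transitive case $\Omega_2$ is the only other block of the system. By Lemma \ref{LEven}, $L\cong D_{|\Omega_1|}\otimes D_{|\Omega_2|}$ over $G$. So $G_{\Omega_i}$ is irreducible on $D_{|\Omega_i|}$.

On each $\Omega_i$ choose the odd system used in the proof of Theorem A, making the two choices conjugate if $G$ is transitive. This gives a tame system for $G$. Let $P_i$ be the group induced on the $b_i$ parts in $\Omega_i$. Either $P_i=1$ and $b_i\leq2$, or $P_i$ is in Table I and $b_i\equiv2\pmod4$. We take $K=P_1\times P_2$ in the intransitive case and $K=P_1\wr\SSS_2$ in the transitive case. Then $W$ has the form required in (iii), and
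$$L\da_G\cong M\otimes V,\qquad V:=D_{b_1}\otimes D_{b_2}.$$
In particular $G$ is transitive on $X$, and $\bar G$ is irreducible on $V$.

We claim that $N\leq G$. This is trivial if $\VV=\varnothing$, and otherwise follows from Lemma \ref{LHalf}(ii) if $G$ is transitive. For intransitive $G$ we check hypothesis (b) of Proposition \ref{PKey}. No orbit has size divisible by $4$. Suppose that $B$ is trivial on $v^+$ for a root $v$, with orbit $O$. Then $G(O)$ is a quotient of $\bar G$, so $R_O$ is a chief factor of $\bar G$ by Lemma \ref{LCode}(ii). As $\bar G$ is subdirect in $P_1\times P_2$, its chief factors are isomorphic to $\CCC_2$ or to the socle of some $P_i$. The only possibility is that $O=\{v\}$, $R_v\cong\AAA_5$, and one $P_i$ has socle $PSL_2(5)$. The other $P_i$ fixes the part $v$, so it is trivial. But then $\bar G\leq PGL_2(5)$ is irreducible on the $16$-dimensional tensor factor $D_v\otimes V$ of $L$, which is impossible. This proves the claim.

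By Lemma \ref{LCliff}(ii) we have $W=GK$. Put $S_i:=O^2(P_i)$, a trivial or simple group. The group $S:=O^2(\bar G)$ is subdirect in $O^2(K)=S_1\times S_2$. So it is either the whole product or a diagonal subgroup.

\smallskip\noindent
{\sf Case 1.1:} $S=S_1\times S_2$. By \eqref{EIndex} and Lemma \ref{LIndex}(ii), $S\leq G\cap K$. Since $S\unlhd K$ and $W=GK$, the group $G$ contains the normal closure of $S$ in $W$. Together with $N$ this generates $O^2(W)$, so $O^2(W)\leq G$.

Now let $W$ be any group as in (iii), and let $O^2(W)\leq G\leq W\cap\AAA_n$. Again $L\da_G\cong M\otimes V$ by Lemma \ref{LEven}. The restriction of $V$ to $O^2(K)$ is multiplicity-free, and $K$ permutes its constituents transitively, with $W^\circ$ as a point stabilizer. Hence $G\cap K$ is irreducible on $V$ if and only if $K=(G\cap K)W^\circ$. By Lemma \ref{LCliff}(ii), $L\da_G$ is irreducible if and only if $W=GW^\circ$. This gives (iii) and also proves its sufficiency.

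\smallskip\noindent
{\sf Case 1.2:} {\em $S$ is the graph of an isomorphism between non-trivial groups $S_1$ and $S_2$.} The normal subgroup $S$ of $\bar G$ acts non-trivially on $V$, so it has no non-zero fixed vector. By self-duality, $D_{b_1}\not\cong D_{b_2}$ over $S$. The two permutation actions of $S$ are therefore inequivalent, and Table I forces $S\cong\AAA_6$.

It also follows that $C_{\bar G}(S)=1$, so $|\bar G|\leq1440$ and $\dim V<64$. Thus $b_1=b_2=6$, and $\bar G\leq\Aut(\AAA_6)<\AAA_{12}$. By Lemma \ref{LM}(ii), $G$ preserves $M^+$ and $M^-$. So $\VV=\varnothing$ and $n=12$. Now $G$ is almost simple, and \cite[Theorem C$'$]{KMT} gives (E5).

\smallskip\noindent
{\sf Case 2:} {\em Case 1 does not hold.}

Then either $G$ is transitive and all its proper blocks have odd size, or $G$ has exactly two orbits, both of odd size. Primitive groups are covered by Theorem \ref{TPrim}(ii). If $G$ fixes a point, then $4\mid n$ and $L\da_{\AAA_{n-1}}$ is one of $E_{n-1}^\pm$. Both directions then follow from the transitive case in degree $n-1$, which yields (i) with $T_2=1$, or (E4).

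We may thus choose a system of type $(\alpha)$ or $(\beta)$ with $K$ primitive of degree $b$. By Lemma \ref{LHalf}(iii), $K$ is $\SSS_b$, $F_{20}$ or $Y$. In $(\alpha)$ we know that $N\leq G$. We next prove the same in $(\beta)$, apart from (E7).

Put $v=\Omega_2$ and $a=|v^+|$. By symmetry, $H_v$ is $\SSS_a$, $F_{20}$ or $Y$. By Theorem \ref{TPrim}, $D_9\da_Y$ has two composition factors of dimension $8$. If both $K$ and $H_v$ were of type $Y$, then $D_n\da_G$ would have a filtration with four factors of equal dimension, contrary to the irreducibility of $L\da_G$. So, after interchanging the orbits if necessary, the system is tame. By \eqref{EHalf}, $G$ is transitive on $X$.

By Lemma \ref{LCode}(ii), $B$ is non-trivial on $u^+$ for every root $u\subseteq\Omega_1$. Suppose that $B$ is trivial on $v^+$. Then $H_v$ is a quotient of $K$, so $(K,H_v)$ is one of
$$(\SSS_b,\SSS_b),\qquad(F_{20},F_{20}),\qquad(AGL_2(3),\SSS_3).$$
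In each case $K$ has a unique subgroup of index $2$. Hence $G$ acts evenly on the odd system formed by the $b$ blocks in $\Omega_1$ and the $a$ blocks in $\Omega_2$. Let $M_1$ be the module $M$ of that system, so that $D_n\da_G\cong M_1\otimes(D_b\boxtimes D_a)$. The second factor splits into two halves over $G$. If $n>a+b$, so does the first, by Lemma \ref{LM}(ii), and this again contradicts irreducibility. Thus $n=a+b$. As $4\mid n$, we have $a\neq b$, and $G$ is (E7). If $B$ is non-trivial on $v^+$, then $N\leq G$ by Proposition \ref{PKey}.

It remains to treat the case $N\leq G$. By \eqref{EHalf}, Lemma \ref{LCliff}(ii) and \eqref{EIndex}, we have $W=GK$, and $K_0:=G\cap K$ is a subgroup of $2$-power index in $K\cap\AAA_b$ that is irreducible on $E_b^+$ or $E_b^-$. Suppose that $K_0\neq K\cap\AAA_b$.
\begin{itemize}
\item If $K=\SSS_b$ with $b$ odd, this contradicts Lemma \ref{LIndex}(ii).
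\item If $K=F_{20}$, then $K_0=\CCC_5$ is reducible on $E_5^\pm$.
\item If $K=Y$, then $|K_0|\leq54<8^2$, as $ASL_2(3)$ has no subgroup of index $2$. So $K_0$ is reducible on $E_9^\pm$.
\end{itemize}
Hence $K=\SSS_b$ with $4\mid b$, and Lemma \ref{LTop} gives (ii). If instead $K_0=K\cap\AAA_b$, then $[W:G]=2$. So $G=W\cap\AAA_n$, and we have (i).

Conversely, let $G$ be a group in (i) that is not primitive and has no fixed point. Write $W=\TT\rtimes K$ as in $(\alpha)$ or $(\beta)$, with $K$ primitive. Then $N\leq G$, $W=GK$, and $G\cap K=K\cap\AAA_b$ is irreducible on $E_b^\pm$. A group in (ii) contains $N$, and by Lemma \ref{LGL} it is even and satisfies $W=G\SSS_4$; here $\dim E_4^\pm=1$. In both cases $L\da_G$ is irreducible by \eqref{EHalf} and Lemma \ref{LCliff}(ii).\qed

\subsection{Proof of Corollary B}
A tower is solvable exactly when all its factors are $\SSS_3$ or $F_{20}$. So the degrees of solvable towers are the numbers $m=3^i5^j$. The solvable groups $P$ in Table I are $\SSS_2$ and $\SSS_4$, and they contribute only the degrees $2m=m+m$ and $4m=3m+m$. Now apply Theorem A.\qed

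\end{document}
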